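\documentclass[onecolumn,amsmath,amssymb,amsfonts,a4paper,aps,prd,10pt]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Geodesic Motion in Metric Measure Space from the Averaged Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In conformally invariant gravitation on a metric measure space, the geodesic equation has been derived from the generalized conservation law for dust. We derive it for test bodies of arbitrary composition that need not obey any pointwise energy condition. The background is a vacuum solution, and the matter obeys the averaged null energy condition (ANEC). We show that every conserved point particle of this kind, of any multipole order, is a constant mass on a geodesic plus an improvement term. Shrinking extended bodies have the same limit, provided their stresses per unit mass grow at most polynomially in the inverse radius $\epsilon^{-1}$. Geodesic motion survives violations of the ANEC of size $o(\epsilon^{-1})$ times the mass, and this threshold is sharp. The vacuum equation cannot be dropped. Wherever the invariant scalar curvature is not constant, there are accelerated bodies obeying the ANEC. In a generic background such bodies can follow every timelike curve in an open dense region. For constant density function these are results in general relativity, where they extend the Geroch--Jang theorem in vacuum from a pointwise to an averaged energy condition.
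\end{abstract}
\maketitle

\section{Introduction}

A metric measure space carries a metric $g$ and a density function $f$. Building on the conformal invariants of Chang, Gursky and Yang~\cite{CGY}, Rahmanpour and Shojaie formulated a conformally invariant theory of gravitation for such pairs~\cite{RS0}. In~\cite{RS} they obtained a conformally invariant geodesic equation from the generalized conservation law, inferred the weak equivalence principle, and compared the geodesics with Bohmian trajectories. Their derivation is for dust. It does not cover a body with internal stresses or multipole moments.

In general relativity the standard result for such bodies is due to Geroch and Jang~\cite{GJ}. A curve is a geodesic if each of its neighborhoods supports a nonzero conserved energy-momentum tensor obeying a dominant energy condition. Ehlers and Geroch allowed for weak back-reaction~\cite{EG}. Geroch and Weatherall relaxed the support condition and showed that the bodies converge to a point mass~\cite{GW}. Scholz carried the Geroch--Jang theorem over to integrable Weyl geometry~\cite{Scholz}. Some energy condition is needed~\cite{Malament}, and Weatherall asked whether a weaker one would still force geodesic motion~\cite{W}.

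All these theorems impose an energy condition at each point. The pointwise conditions fail for quantum fields, and even for the classical conformally coupled scalar field. The averaged null energy condition (ANEC) is more robust. It holds for non-minimally coupled classical scalars on Ricci-flat backgrounds~\cite{FO}, and it has been established for quantum fields in flat space~\cite{FLPW,HKT} and in some curved settings~\cite{KO}. It is not clear, however, that it controls motion. It gives no bound on the energy-momentum tensor, so a small body can keep multipole moments of every order, and such moments generally exert forces~\cite{Dixon,HR}.

We show that in vacuum the ANEC does force geodesic motion, both for point particles (Theorem~\ref{point}) and for extended bodies with a polynomial bound on their stresses (Theorem~\ref{ext}). The reason is that the only multipoles it permits form an improvement term, which exerts no force in vacuum. Outside vacuum this term does exert a force (Theorem~\ref{force}), and generically the ANEC places no restriction on the trajectory (Theorem~\ref{generic}). To our knowledge these statements are new in general relativity as well.

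Section II sets up the test bodies and the energy condition. Section III treats vacuum backgrounds, and Section IV treats backgrounds containing matter. Section V comments on the Bohmian gauge and on integrable Weyl space, and Section VI is a summary.

\section{Test Bodies in Metric Measure Space}

\subsection{Basic definitions}

We work in four dimensions, with signature $(-+++)$, $c=1$ and smooth $g$ and $f$. Conformal transformations act by $g\to e^{2w}g$, $f\to f+2w$ and leave $\mathcal T_{\mu\nu}$ unchanged. The field equation, conservation law and geodesic equation of~\cite{RS} are
\begin{align}
&\mathcal R_{\mu\nu}-\tfrac12\mathcal R g_{\mu\nu}=-e^{-f}\Lambda g_{\mu\nu}+\kappa\mathcal T_{\mu\nu},\label{field}\\
&\nabla_\mu\mathcal T^{\mu\nu}-\mathcal T^{\mu\nu}\nabla_\mu f+\tfrac12\mathcal T\,\nabla^\nu f=0,\label{cons}\\
&\ddot x^\mu+\Gamma^\mu_{\nu\rho}\dot x^\nu\dot x^\rho=\tfrac12\,(g^{\mu\nu}+\dot x^\mu\dot x^\nu)\nabla_\nu f.\label{geo}
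\end{align}
Here $\mathcal R_{\mu\nu}$ is the Ricci tensor of the invariant metric $\tilde g=e^{-f}g$, $\mathcal R=g^{\mu\nu}\mathcal R_{\mu\nu}$, and dots refer to the proper time of $g$. A \emph{test body} is a solution of (\ref{cons}) that is not included in the source of (\ref{field}). The background is a \emph{vacuum} if that source vanishes. The conformally invariant form of the ANEC is
\begin{equation}\label{anec}
\int e^{f}\,\mathcal T_{\mu\nu}k^\mu k^\nu\,ds\ge0,
\end{equation}
where $k$ is the tangent of a null geodesic of $g$ with affine parameter $s$.

By the transformation law of the Christoffel symbols, the left side of (\ref{cons}) equals $e^{-2f}\tilde\nabla_\mu(\tilde g^{\mu\alpha}\tilde g^{\nu\beta}\mathcal T_{\alpha\beta})$, and (\ref{geo}) describes the timelike geodesics of $\tilde g$. Also, $e^{-f}ds$ is an affine element for $\tilde g$, so (\ref{anec}) is the usual ANEC for $\tilde g$. As in~\cite{Scholz}, we may therefore work in the gauge $f=0$. We do so from now on, and write $g,T$ for $\tilde g,\mathcal T$. Then
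\begin{equation}
\nabla^\mu T_{\mu\nu}=0,\qquad\text{and in vacuum}\quad R_{\mu\nu}=\Lambda g_{\mu\nu}.
\end{equation}
In any other gauge, ``geodesic'' below means a solution of (\ref{geo}).

Let $\gamma$ be a smooth embedded timelike curve with unit tangent $u$ and acceleration $a$. Being a geodesic is a local property. We therefore restrict the proper time $t$ to a bounded open interval $I$ whose closure lies inside the domain of the curve. Take Fermi coordinates $(t,x)$ on $U=I\times\{|x|<r_0\}$, so that $\gamma=\{x=0\}$ and $g_{\mu\nu}=\eta_{\mu\nu}$ on $\gamma$. The \emph{tube of radius $\epsilon$} is the set $|x|\le\epsilon$.

A \emph{test tensor} is a smooth symmetric tensor $h$ with compact support in $U$. We write $\la T,h\ra=\int T^{\mu\nu}h_{\mu\nu}\,dvol$, and use the same bracket when $T$ is a distribution. Conservation means that $\la T,\nabla_{(\mu}\zeta_{\nu)}\ra=0$ for all compactly supported smooth $\zeta$. The norm $\|T\|$ is the $L^1(U)$ norm of the components. The unit point mass $D_\gamma$ is given by
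\begin{equation}
\la D_\gamma,h\ra=\int_I h_{\mu\nu}u^\mu u^\nu\,dt .
\end{equation}
All our bodies lie in thin tubes, so cutoffs equal to one near $\gamma$ do not affect the pairings. We leave them implicit.

\subsection{Light rays and the averaged null energy condition}

Choose an orthonormal frame $e_\mu$ near $\gamma$ that equals $\partial_\mu$ on $\gamma$, and put $k_\theta=e_0+\theta^ie_i$ for $\theta\in S^2$. Label light rays by $z=(t,\theta,y)$, where $y\in\mathbb R^3$ is small and orthogonal to $\theta$. The ray $\sigma_z(s)$ is the affinely parametrized null geodesic that leaves the point $(t,y)$ with tangent $k_\theta$. Its position $(t',x)$ and direction $\theta'$ satisfy
\begin{equation}\label{flow}
t'=t+s+O(|y|^2+s^2),\qquad x=y+s\theta+O(|y|^2+s^2),\qquad \theta'=\theta+O(s).
\end{equation}
Hence $(z,s)$, with $|y|$ and $|s|$ below a fixed small bound, are coordinates on the bundle of future null directions near $\gamma$. The Jacobian equals one over $\gamma$, and $|y|+|s|=O(\epsilon)$ over the tube of radius $\epsilon$.

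For $T$ supported in a thin tube, define the light ray transform
\begin{equation}
LT(z)=\int T_{\mu\nu}\dot\sigma_z^\mu\dot\sigma_z^\nu\,ds,
\end{equation}
where the integral covers this one passage through the tube. We say that $T$ \emph{obeys the ANEC} if $LT\ge0$ for all rays whose passage lies in $U$.

Put $dz=dt\,d^2y\,d\theta/4\pi$. For a test function $F(z)$, a change of variables gives $\int F\,LT\,dz=\la T,L^*F\ra$, with
\begin{equation}\label{adj}
(L^*F)^{\mu\nu}(p)=\int_{S^2}W(p,\theta)\,F\big(z(p,\theta)\big)\,k_\theta^\mu k_\theta^\nu\,\frac{d\theta}{4\pi}.
\end{equation}
Here $z(p,\theta)$ labels the ray through $p$ in the direction $k_\theta$, and $W$ is smooth, positive and equal to one on $\gamma$. This identity also defines $LT$ when $T$ is a distribution. In particular,
\begin{equation}\label{LD}
\la D_\gamma,L^*F\ra=\int F(t,\theta,0)\,dt\,\frac{d\theta}{4\pi}.
\end{equation}
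Thus the measure $\mu=LT\,dz$ of the rays with $t$ in an interval $J$ plays the role of mass times the length $|J|$. We denote it by $M(J)$.

We need one expansion. Let $\xi\in\mathbb R^3$ and $\xi_\theta=\xi-(\xi\cdot\theta)\theta$. By (\ref{flow}), the ray through $(t,x)$ in direction $\theta$ has $y=x-(x\cdot\theta)\theta+O(|x|^2)$, and its other labels are $t+O(|x|)$ and $\theta+O(|x|)$. So for $F=\chi(t)\beta(\theta)(\xi\cdot y)^N$,
\begin{equation}\label{expand}
(L^*F)^{\mu\nu}=\chi(t)\int_{S^2}\beta(\theta)\,(\xi_\theta\cdot x)^N\,k^\mu k^\nu\,\frac{d\theta}{4\pi}+O(|x|^{N+1}),\qquad k^\mu=(1,\theta).
\end{equation}

\subsection{Tensors invisible to light rays}

If $v$ and $\psi$ are supported in the tube, then
\begin{equation}\label{kernel}
L\big(\nabla_{(\mu}v_{\nu)}+\psi g_{\mu\nu}\big)=0,
\end{equation}
because the integrand is the derivative of $v_\mu\dot\sigma^\mu$. By mollification, this holds for distributions too. These tensors form the well-known natural kernel of $L$~\cite{FIO}. For a scalar $\phi$, define the improvement term, in the sense of~\cite{CCJ}, by
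\begin{equation}
\Theta[\phi]_{\mu\nu}=\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\Box\phi-R_{\mu\nu}\phi .
\end{equation}
The Ricci identity, the contracted Bianchi identity and (\ref{kernel}) give
\begin{equation}\label{theta}
\nabla^\mu\Theta[\phi]_{\mu\nu}=-\tfrac12\,\phi\,\nabla_\nu R,\qquad L\,\Theta[\phi]=-L(\phi R_{\mu\nu}).
\end{equation}
In vacuum both expressions vanish. Adding $\Theta[\phi]$ to a body then preserves conservation and the ANEC, although it can make the null energy at a given point arbitrarily negative.

\section{Geodesics in Vacuum}

Throughout this section the background is a vacuum. We consider sequences $T_n$ of conserved distributions supported in tubes of radii $\epsilon_n\to0$. Such a sequence has \emph{order at most $N$} if $\la T_n,h\ra\to0$ for every test tensor $h=O(|x|^{N+1})$. It is \emph{ray-concentrated} if $\la T_n,L^*F\ra\to0$ for every test function $F$ that vanishes at $y=0$. We do not assume that the sequence is bounded.

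\subsection{Removing the multipole moments}

Let $V_N$ be the finite-dimensional space of symmetric $4\times4$ matrices whose entries are homogeneous polynomials of degree $N$ in $\xi\in\mathbb R^3$. Write $\xi^\mu=(0,\xi)$. For a homogeneous polynomial $b$ of degree $N-2$, put
\begin{equation}
\Sigma(b)^{\mu\nu}=(\xi^\mu\xi^\nu-|\xi|^2\eta^{\mu\nu})\,b\ \in V_N .
\end{equation}
For $N=1$ it is understood that $b=0$.

\begin{lemma}\label{alg}
Let $N\ge1$ and $A\in V_N$. Suppose that $\xi_iA^{i\nu}(\xi)=0$, and that $A^{\mu\nu}(\xi)k_\mu k_\nu=0$ for $k_\mu=(-1,\theta)$ whenever $\theta$ is a unit vector orthogonal to $\xi$. Then $A=\Sigma(b)$ for some $b$.
\end{lemma}

\pf Fix $\xi\ne0$. Comparing $\theta$ with $-\theta$ gives $A^{0i}\theta_i=0$ and $A^{ij}\theta_i\theta_j=-A^{00}$ for all unit $\theta\perp\xi$. Together with $\xi_iA^{i\nu}=0$, this yields
\[
A^{0i}=0,\qquad A^{ij}=A^{00}\left(\frac{\xi^i\xi^j}{|\xi|^2}-\delta^{ij}\right).
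\]
In particular $|\xi|^2A^{12}=\xi^1\xi^2A^{00}$. The polynomial $|\xi|^2$ is irreducible and does not divide $\xi^1\xi^2$. Hence $A^{00}=|\xi|^2b$ with $b$ a polynomial. \epf

\begin{lemma}\label{step}
Let $T_n$ be ray-concentrated and of order at most $N\ge1$. There are scalar distributions $\phi_n$ supported on $\gamma$ such that $T_n-\Theta[\phi_n]$ is conserved, ray-concentrated and of order at most $N-1$. If $N=1$, one can take $\phi_n=0$.
\end{lemma}

\pf Define the $N$-th moment $A_n$, a distribution on $I$ with values in $V_N$, by
\begin{equation}\label{moment}
A_n^{\mu\nu}(\xi)[\chi]=\frac1{N!}\big\la T_n,\ \chi(t)\,(\xi\cdot x)^N\,dx^{(\mu}dx^{\nu)}\big\ra .
\end{equation}
The powers $(\xi\cdot x)^N$ span the homogeneous polynomials of degree $N$ in $x$. By Taylor's theorem, a sequence of order at most $N$ whose $N$-th moment tends to zero has order at most $N-1$.

Apply conservation to $\zeta=\chi(t)(\xi\cdot x)^{N+1}dx^\nu$. In $\nabla\zeta$, the time derivative and the Christoffel terms are $O(|x|^{N+1})$. Therefore
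\begin{equation}\label{c1}
\xi_iA_n^{i\nu}(\xi)\to0\quad\text{in }\mathcal D'(I).
\end{equation}
Since $N\ge1$, the function $F$ in (\ref{expand}) vanishes at $y=0$. Ray-concentration thus gives, for every smooth $\beta$ and every $\xi$,
\begin{equation}\label{c2}
\int_{S^2}\beta(\theta)\,A_n^{\mu\nu}(\xi_\theta)\,k_\mu k_\nu\,d\theta\to0\quad\text{in }\mathcal D'(I).
\end{equation}

The left sides of (\ref{c1}) and (\ref{c2}) are fixed linear functionals on $V_N$, applied to $A_n$. By Lemma~\ref{alg}, their common kernel lies in the range of $\Sigma$. Let $\Pi$ be a linear projection of $V_N$ onto that range. Then $1-\Pi$ vanishes on the common kernel, so it factors through finitely many of the functionals. Writing $\Pi A_n=\Sigma(b_n)$, we obtain
\begin{equation}\label{c3}
A_n-\Sigma(b_n)\to0\quad\text{in }\mathcal D'(I).
\end{equation}
For $N=1$ we have $b_n=0$ and are done.

For $N\ge2$, write $b_n=\sum_{|\alpha|=N-2}b_{n,\alpha}\xi^\alpha$ with $b_{n,\alpha}\in\mathcal D'(I)$, and set
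\[
\la\phi_n,\varphi\ra=\sum_{|\alpha|=N-2}b_{n,\alpha}\big[\partial_x^\alpha\varphi(\cdot,0)\big].
\]
We have $\la\Theta[\phi_n],h\ra=\la\phi_n,\Theta^*h\ra$, where $\Theta^*h=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h^\mu{}_\mu-R^{\mu\nu}h_{\mu\nu}$. If $h=O(|x|^{N+1})$, then $\Theta^*h=O(|x|^{N-1})$ and the pairing is zero. If $h_{\mu\nu}=H_{\mu\nu}(t)(\xi\cdot x)^N/N!$, then
\[
\Theta^*h=(\xi^\mu\xi^\nu-|\xi|^2\eta^{\mu\nu})H_{\mu\nu}\,\frac{(\xi\cdot x)^{N-2}}{(N-2)!}+O(|x|^{N-1}).
\]
So the $N$-th moment of $\Theta[\phi_n]$ is exactly $\Sigma(b_n)$. Both statements are identities, and need no bound on $b_n$. By (\ref{c3}), $T_n-\Theta[\phi_n]$ has order at most $N-1$. By (\ref{theta}), it is conserved and has the same light ray transform as $T_n$. \epf

\subsection{Deriving the geodesic equation}

Once the higher moments are removed, we can finish with the classical monopole argument of Mathisson and Souriau~\cite{Mathisson,Souriau}, applied to sequences.

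\begin{proposition}\label{main}
Let $T_n$ be ray-concentrated and of finite order. There are scalar distributions $\phi_n$ supported on $\gamma$ and real numbers $m_n$ such that
\begin{equation}\label{limit}
T_n-\Theta[\phi_n]-m_nD_\gamma\to0
\end{equation}
as distributions. For every test function $F$,
\begin{equation}\label{raylimit}
\la T_n,L^*F\ra=m_n\int F(t,\theta,0)\,dt\,\frac{d\theta}{4\pi}+o(1).
\end{equation}
Moreover, $m_n\to0$ unless $\gamma$ is a geodesic. If $T_n$ is independent of $n$, so are $\phi_n$ and $m_n$.
\end{proposition}

\pf Repeated use of Lemma~\ref{step} produces a conserved sequence $T'_n=T_n-\Theta[\phi_n]$ of order at most zero. Let $A_n$ be its zeroth moment. The derivation of (\ref{c1}) is also valid for $N=0$, and gives $A_n^{i\nu}\to0$. With $\rho_n=A_n^{00}\in\mathcal D'(I)$, it follows that
\[
\la T'_n,h\ra=\rho_n[h_{\mu\nu}u^\mu u^\nu]+o(1)
\]
for every test tensor $h$. Taking $h=\nabla_{(\mu}\zeta_{\nu)}$, we find
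\begin{equation}\label{mono}
\rho_n\Big[\frac{d}{dt}(\zeta\cdot u)-\zeta\cdot a\Big]\to0 .
\end{equation}

Choose $\zeta=\chi u$ along $\gamma$. Then $\rho_n[\dot\chi]\to0$ for every $\chi\in C_c^\infty(I)$. Fix $\chi_0\in C_c^\infty(I)$ with integral one, and put $m_n=\rho_n[\chi_0]$. Each $\chi$ differs from $(\int\chi)\chi_0$ by the derivative of a test function, so $\rho_n[\chi]-m_n\int\chi\to0$. This proves (\ref{limit}). Equation (\ref{raylimit}) follows from (\ref{LD}) and (\ref{theta}).

Next choose $\zeta=\chi a$ along $\gamma$. Then (\ref{mono}) gives $m_n\int\chi\,(a\cdot a)\,dt\to0$. Since $a$ is spatial, either $a\equiv0$ or $m_n\to0$. Finally, $\phi_n$ and $m_n$ were obtained from $T_n$ by fixed linear operations, which proves the last assertion. \epf

\subsection{Point particles}

\begin{theorem}\label{point}
In a vacuum background, let $T$ be a distribution of finite order supported on the timelike curve $\gamma$. Then $T$ is conserved and obeys the ANEC if and only if
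\begin{equation}\label{class}
T=mD_\gamma+\Theta[\phi],
\end{equation}
where $\phi$ is a scalar distribution of finite order supported on $\gamma$, $m\ge0$ is a constant, and $\gamma$ is a geodesic if $m>0$. One has $m=0$ exactly when $LT=0$. If $T$ has order at most one, then $T=mD_\gamma$.
\end{theorem}

\pf Suppose that $T$ is conserved and obeys the ANEC, and take $T_n=T$. A distribution of order $N$ annihilates every test field whose derivatives through order $N$ vanish on its support~\cite[Theorem 2.3.3]{Hormander}. So the sequence has finite order. By (\ref{adj}), $LT$ is supported in $\{y=0\}$. Being nonnegative, it is a measure, and so it annihilates every $F$ that vanishes there. Thus the sequence is ray-concentrated.

Proposition~\ref{main} now gives (\ref{class}), and shows that $\gamma$ is a geodesic if $m\neq0$. The assertions about the sign and the vanishing of $m$ follow from (\ref{raylimit}). The last assertion is the case $N=1$ of Lemma~\ref{step}. The converse follows from (\ref{LD}), (\ref{theta}) and the conservation of $D_\gamma$ on a geodesic. \epf

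In particular, a pole-dipole particle obeying the ANEC has neither spin nor mass dipole. The dominant energy condition forces $T$ to be of order zero~\cite{GW}. The ANEC allows particles of arbitrarily high order, and (\ref{class}) lists them all.

\subsection{Extended bodies}

For smooth bodies $T_n$, write $\mu_n=LT_n\,dz$, and let $M_n(J)$ be the corresponding measure of the rays with $t\in J$. Let $|\mu_n|(J)$ be the total variation of $\mu_n$ over those rays. For a compact interval $J\subset I$ these are defined once $n$ is large, and the change of variables in (\ref{adj}) gives $|\mu_n|(J)\le C\|T_n\|$.

\begin{theorem}\label{ext}
In a vacuum background, let $T_n$ be smooth conserved tensors supported in tubes of radii $\epsilon_n\to0$ about the timelike curve $\gamma$. Suppose that, for some integer $K\ge1$, one of the following holds.
\begin{enumerate}
\item[(i)] Each $T_n$ obeys the ANEC, and for some compact interval $J_0\subset I$ of positive length,
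\begin{equation}\label{temp}
0<\|T_n\|\le\epsilon_n^{-K}M_n(J_0).
\end{equation}
\item[(ii)] $\|T_n\|\le\epsilon_n^{-K}$, $\int F_0\,d\mu_n=1$ for a fixed test function $F_0$, and $\epsilon_n|\mu_n|(J)\to0$ for every compact interval $J\subset I$.
\end{enumerate}
Then $\gamma$ is a geodesic. In case (i), rescale $T_n$ so that $M_n(J_0)=|J_0|$. Then there are scalar distributions $\phi_n$ supported on $\gamma$ such that $T_n-\Theta[\phi_n]\to D_\gamma$.
\end{theorem}

\pf If $h=O(|x|^{K+1})$, and if $F$ vanishes at $y=0$ and is supported in $t\in J$, then
\begin{equation}\label{est}
|\la T_n,h\ra|\le C\epsilon_n^{K+1}\|T_n\|,\qquad |\la T_n,L^*F\ra|\le C\epsilon_n|\mu_n|(J).
\end{equation}
The second bound holds because $|y|=O(\epsilon_n)$ on the support of $\mu_n$. In case (ii) the sequence therefore has order at most $K$ and is ray-concentrated. Equation (\ref{raylimit}) with $F=F_0$ shows that $m_n$ does not tend to zero. So $\gamma$ is a geodesic.

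In case (i) we must first rule out a rapid growth of the mass along the curve. Fix a compact interval $J$ with $J_0\subset J\subset I$. Choose compact intervals $J=J_1,J_2,\dots,J_{2K+1}$ in $I$, each contained in the interior of the next. By (\ref{temp}),
\[
M_n(J_{2K+1})\le C\|T_n\|\le C\epsilon_n^{-K}M_n(J_1).
\]
Hence, for some $j\le2K$,
\[
M_n(J_{j+1})\le C'\epsilon_n^{-1/2}M_n(J_j).
\]
Every subsequence has a further subsequence on which $j$ is constant. On it, rescale so that $M_n(J_j)=1$. Then $\|T_n\|\le\epsilon_n^{-K}$ and $\epsilon_nM_n(J_{j+1})\to0$. Since $\mu_n\ge0$, the bounds (\ref{est}) allow us to apply Proposition~\ref{main} over the interior of $J_{j+1}$. For test functions $\chi(t)$ on that interval,
\[
\int\chi\,d\mu_n=m_n\int\chi\,dt+o(1).
\]
Approximate the indicator function of $J_j$ from above and below, and use $\mu_n\ge0$. This gives $m_n\to1/|J_j|$, so $\gamma$ is a geodesic over $J$. The same approximation for $J$ and $J_0$ gives
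\[
M_n(J)/M_n(J_0)\to|J|/|J_0| .
\]
This limit does not depend on the subsequence, so it holds for the whole sequence.

Since $J$ was arbitrary, $\gamma$ is a geodesic on all of $I$. With the normalization $M_n(J_0)=|J_0|$, each $M_n(J)$ is now bounded. By (\ref{est}), Proposition~\ref{main} applies on all of $I$, and (\ref{raylimit}) gives $m_n\to1$. Then (\ref{limit}) is the asserted convergence. \epf

\subsection{Weak equivalence principle}

Theorem~\ref{ext} is a weak equivalence principle for the vacuum solutions of (\ref{field}). The limiting trajectory obeys (\ref{geo}) whatever the composition of the body, even if its stresses and negative energy densities exceed its mass density by any fixed power of $\epsilon_n^{-1}$.

For timelike curves in vacuum, case (i) contains the Geroch--Jang theorem, because the dominant energy condition implies (\ref{temp}). To see this, let $E_n>0$ be the energy of $T_n$ on one time slice. The standard energy estimate shows that the energy on every slice of $U$ is comparable to $E_n$, so that $\|T_n\|\le CE_n$. Take a nonzero test function $0\le\chi\le1$ supported in $J_0$. Conservation with $\zeta=\chi(t)x^idx^i$ gives $\int\chi\,T_n^{ii}\,dvol=O(\epsilon_nE_n)$. Then (\ref{expand}) with $N=0$ yields
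\[
M_n(J_0)\ge\int\chi\,\big(T_n^{00}+\tfrac13T_n^{ii}\big)\,dvol-C\epsilon_nE_n\ge cE_n
\]
for large $n$, with $c>0$. So (\ref{temp}) holds with $K=1$.

Case (ii) makes no assumption on signs. For bodies of bounded mass, it allows the negative part of $\mu_n$ to have total size $o(\epsilon_n^{-1})$. This cannot be improved to $O(\epsilon_n^{-1})$. Let $\gamma$ be any timelike curve in Minkowski space, and use inertial coordinates. Take a constant vector $P\neq0$, put $B^{\lambda\mu}=\gamma^\lambda P^\mu-P^\lambda\gamma^\mu$, and consider the pole-dipole particle~\cite{Mathisson}
\[
\la T,h\ra=\int\big(P^\mu u^\nu h_{\mu\nu}-B^{\lambda\mu}u^\nu\partial_\lambda h_{\mu\nu}\big)\,dt .
\]
For $h=\partial_{(\mu}\zeta_{\nu)}$, the integrand is the $t$-derivative of $P\cdot\zeta-\frac12B^{\lambda\mu}\partial_\lambda\zeta_\mu$. So $T$ is conserved. Taking $\zeta$ to be zero near one end of $I$ and constant near the other shows that $T\ne0$. As $T$ has order at most one, Theorem~\ref{point} implies $LT\neq0$. Choose $F_0$ with $\la T,L^*F_0\ra=1$. Convolving $T$ with a mollifier of width $\epsilon_n$ gives smooth conserved bodies with $\|T_n\|=O(\epsilon_n^{-1})$ and $\int F_0\,d\mu_n\to1$. After rescaling, they satisfy (ii) with $\epsilon_n|\mu_n|(J)=O(1)$ in place of $o(1)$, although $\gamma$ is arbitrary.

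\section{Motion in the Presence of Matter}

We now drop the vacuum equation. Call a curve \emph{admissible} if it has a sequence of smooth conserved bodies, in tubes of radii tending to zero, that satisfies condition (i) of Theorem~\ref{ext}. The bodies remain test bodies, conserved separately from the background matter.

\subsection{A force from the scalar curvature}

\begin{theorem}\label{force}
Let $\nabla R\neq0$ at a point $p$, and let $u$ be a unit timelike vector at $p$ that is not parallel to $\nabla R$. For every sufficiently small constant $q\neq0$, a short segment of the solution of
\begin{equation}\label{qforce}
(1+qR)\,a^\mu=-q\,(g^{\mu\nu}+u^\mu u^\nu)\nabla_\nu R
\end{equation}
with initial velocity $u$ at $p$ is admissible and is not a geodesic.
\end{theorem}

\pf Equation (\ref{qforce}) describes the timelike geodesics of $(1+qR)^2g$. Embed the given solution in a smooth local congruence of solutions, and let $u$ denote its unit tangent field. For small $q$, and on a small neighborhood of $p$,
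\begin{equation}\label{pos}
(1+qR)(u\cdot k)^2+2qR_{\mu\nu}k^\mu k^\nu\ge\tfrac12(u\cdot k)^2
\end{equation}
for all null $k$. Fix a smooth bump function $\beta\ge0$ of integral one, supported in the unit ball. Let $\varrho_n$ solve $\nabla_\mu(\varrho_nu^\mu)=0$, with initial value $\epsilon_n^{-3}\beta(x/\epsilon_n)$ on the slice through $p$. It is nonnegative and supported in a tube of radius $O(\epsilon_n)$. Put
\[
T_n^{\mu\nu}=(1+qR)\varrho_nu^\mu u^\nu-2q\,\Theta[\varrho_n]^{\mu\nu}.
\]
By (\ref{theta}) and (\ref{qforce}),
\[
\nabla_\mu T_n^{\mu\nu}=\varrho_n\big[q\,u^\nu u^\mu\nabla_\mu R+(1+qR)a^\nu+q\nabla^\nu R\big]=0 .
\]
By (\ref{theta}) and (\ref{pos}), $LT_n\ge\frac12L(\varrho_nu^\mu u^\nu)\ge0$. So $M_n(J_0)$ is bounded below by a positive constant. Since $\|T_n\|=O(\epsilon_n^{-2})$, condition (\ref{temp}) holds. Finally, $a\ne0$ at $p$. \epf

Equation (\ref{qforce}) comes from the worldline action $-\int(1+qR)\,d\tau$, a familiar curvature coupling~\cite{GR}. What matters here is that it is compatible with the ANEC.

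\subsection{Generic backgrounds}

In a generic background the failure is complete, because the invisible tensors (\ref{kernel}) can supply any force. We use Gromov's idea of inverting an underdetermined operator by a differential operator, through a count of jet dimensions~\cite[Section 2.3.8]{Gromov}. His theorem concerns generic operators. Ours is built from the metric, so it needs its own count.

For a vector field $\zeta$, put
\[
E_\nu=\nabla^\mu(\mathcal L_\zeta g)_{\mu\nu},\qquad H=\nabla_\mu\zeta^\mu .
\]

\begin{lemma}\label{jets}
For a residual set of Lorentzian metrics in the Whitney $C^\infty$ topology, the following holds at every point $p$. If the derivatives of $E$ of orders $0,\dots,29$ and those of $H$ of orders $0,\dots,30$ vanish at $p$, then $\zeta(p)=0$.
\end{lemma}

\pf Work in a chart. The hypothesis is a system of
\[
4\binom{33}{4}+\binom{34}{4}=210056
\]
rational equations in the $31$-jets of $g_{\mu\nu}$ and $\zeta^\mu$ at $p$. We claim that their differentials with respect to the jet of $g$ are independent wherever $\zeta(p)\ne0$.

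The highest derivatives of the metric appear as
\[
E_\nu=\zeta^\lambda g^{\alpha\mu}\partial_\lambda\partial_\alpha g_{\mu\nu}+\dots,\qquad
H=\tfrac12\zeta^\lambda g^{\mu\nu}\partial_\lambda g_{\mu\nu}+\dots .
\]
For $l=-1,0,\dots,29$, collect the derivatives of $E$ of order $l$ and of $H$ of order $l+1$ into one block. For $l=-1$ only $H$ is present. This block involves derivatives of $g$ up to order $l+2$ and is affine in the highest ones. Represent those by a homogeneous polynomial $h_{\mu\nu}$ of degree $l+2$. The linear part is
\begin{equation}\label{block}
h\mapsto\big(\zeta^\lambda\partial_\lambda\partial^\mu h_{\mu\nu},\ \tfrac12\zeta^\lambda\partial_\lambda h^\mu{}_\mu\big),
\end{equation}
with coefficients frozen at $p$.

A linear functional on the target of (\ref{block}) has the form $(X^\nu(\partial),Y(\partial))$, where $X$ and $Y$ are homogeneous polynomials of degrees $l$ and $l+1$ in $\omega\in\mathbb R^4$. It annihilates the image exactly when
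\[
(\zeta^\lambda\omega_\lambda)\big(\omega^{(\mu}X^{\nu)}+\tfrac12Yg^{\mu\nu}\big)\equiv0 .
\]
The first factor is a nonzero polynomial, so the second vanishes. The matrix $\omega^{(\mu}X^{\nu)}$ has rank at most two, while $g^{\mu\nu}$ has rank four. Hence $Y=0$, and then $X=0$. So (\ref{block}) is surjective. The Jacobian of the full system is block triangular with surjective diagonal blocks, which proves the claim.

The pairs of jets that solve the system with $\zeta(p)\ne0$ thus form a semialgebraic manifold of codimension $210056$. The $31$-jet of $\zeta$ has $4\binom{35}{4}=209440$ components. The projection of this manifold to the jets of $g$ is therefore a semialgebraic set of codimension at least $616$. It is a finite union of submanifolds, each of codimension greater than four. By Thom's jet transversality theorem~\cite{GG}, the jets of a residual set of metrics avoid it at every point of the chart. A countable atlas completes the proof. \epf

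\begin{theorem}\label{generic}
For a residual set of Lorentzian metrics on a given four-manifold, there is an open dense set $\Omega$ with the following property. For every smooth symmetric tensor $S$ on $\Omega$ there are a vector field $v$ and a function $\psi$, supported in the support of $S$, such that
\begin{equation}\label{repair}
T=S+\mathcal L_vg+\psi g
\end{equation}
is conserved. The map $S\mapsto T$ is a linear differential operator of order at most $32$. Consequently, every compact segment of a smooth embedded timelike curve in $\Omega$ is admissible.
\end{theorem}

\pf Take a metric as in Lemma~\ref{jets}, and define
\[
\mathcal A(v,\psi)_\nu=\nabla^\mu(\mathcal L_vg+\psi g)_{\mu\nu}.
\]
Its formal adjoint is $\mathcal A^*\zeta=(E,-H)$. Let $\Phi$ be the bundle map that sends the $31$-jet of $\zeta$ to the $29$-jet of $E$ and the $30$-jet of $H$. Let $\Omega$ be the set where the rank of $\Phi$ is locally constant. It is open and dense, since the rank is bounded and lower semicontinuous.

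By the lemma, the evaluation map $\zeta\mapsto\zeta(p)$ vanishes on $\ker\Phi$. Over $\Omega$ it therefore factors smoothly through the image bundle of $\Phi$. Extend the factor by zero on a complementary subbundle. The result is a differential operator $\mathcal P$ of order at most $30$ with $\mathcal P\mathcal A^*=1$. Taking formal adjoints gives $\mathcal A\mathcal P^*=1$. Now put $(v,\psi)=-\mathcal P^*(\nabla^\mu S_{\mu\nu})$. Then (\ref{repair}) is conserved, and the assertions about support and order follow.

Given a timelike curve in $\Omega$, apply this to
\[
S_n^{\mu\nu}=m(t)\,\epsilon_n^{-3}\beta(x/\epsilon_n)\,e_0^\mu e_0^\nu,
\]
where $m$ is any positive smooth function and $\beta$ is the bump function used above. By (\ref{kernel}), $LT_n=LS_n\ge0$, and by (\ref{LD}), $M_n(J_0)\to\int_{J_0}m\,dt>0$. Since $\|T_n\|=O(\epsilon_n^{-32})$, condition (\ref{temp}) holds with $K=33$. \epf

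So both the trajectory and the mass $m(t)$ can be prescribed at will. The strict dominant energy condition on the Einstein tensor is an open condition on the metric. The conclusion therefore also holds for generic backgrounds whose matter satisfies it.

\section{The Bohmian Gauge and Integrable Weyl Space}

Rahmanpour and Shojaie fix the conformal gauge by equating $f$ with a multiple of Bohm's quantum potential~\cite{RS}. Theorems~\ref{point} and~\ref{ext} hold in every gauge, so they apply to this choice whenever $(g,f)$ is a vacuum solution. The term containing $\nabla f$ in (\ref{geo}) then acts equally on all bodies covered by those theorems, and no body-dependent correction survives the limit.

In matter such a correction can survive. In an arbitrary gauge, the bodies of Theorem~\ref{force} obey (\ref{geo}) with
\[
f\ \longrightarrow\ f-2\ln\big(1+q\,e^{f}\mathcal R\big),
\]
where $q$ depends on the body. This recalls Santamato's identification of the quantum potential with the Weyl curvature scalar~\cite{Santamato}, although our construction is classical.

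All four theorems depend on $(g,f)$ only through $e^{-f}g$. By the correspondence described in~\cite{RS}, they hold equally in integrable Weyl space.

\section{Summary}

We have extended the derivation of the conformally invariant geodesic equation from dust to test bodies that obey only the averaged null energy condition. In vacuum, a point particle of this kind is a constant mass on a geodesic plus an improvement term, and extended bodies with polynomially bounded stresses converge to one modulo such terms. A violation of the ANEC can change the limiting trajectory only if it reaches the order of the mass divided by the radius. Outside vacuum the conclusion fails wherever the invariant scalar curvature varies. In a generic background, every timelike curve in an open dense region is possible.

The results concern test bodies and smooth timelike curves, and self-gravitation is not included. We do not know whether the polynomial bound (\ref{temp}) can be removed in every smooth vacuum background.

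\end{document}
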